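# Maximum work of a collective quantum measurement engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** A four-stroke engine fueled by one nonselective measurement on $N$ identical units is optimized over all minimally disturbing measurements. For arbitrary finite-time strokes, the work per unit approaches the limit set by the second law, and the total shortfall grows as $\ln N$ with an explicit coefficient. For spins, the maximum total work is obtained up to a term that vanishes as $N\to\infty$, and the shortfall is a function of one thermal divergence. Without any change of the resonance frequency, an entangled measurement asymptotically yields at least twice the work of the best product measurement. With suitable strokes, the efficiency at maximum work tends to unity. The results also disprove a published bound stating that a projective measurement transfers at most half of the ergotropy.

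## 1. Introduction

Control of nuclear spins has made it possible to reconstruct work distributions [1] and to operate quantum heat engines [2]. In such machines, a measurement can itself be the energy source. Elouard et al. used its backaction to power a Maxwell demon [3]. Yi et al. removed the feedback and kept a single bath [4]. Koshihara and Yuasa recently proved that a finite-dimensional engine cannot run steadily when both feedback and bath are absent [5].

Su, Lin, and Chen proposed a spin engine that needs only a finite-time rotation of the field [6]. They expressed its work and heat through thermal divergences and searched numerically for the best measurement basis (see also [7]). El Makouri et al. analyzed the choice of basis for general qubit strokes [8], and Das et al. determined the optimal work of qubit engines [9]. The underlying two-level control problem had been solved by Pechen et al. [10].

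Less is known for larger working substances. Mayo and Roncaglia showed that a two-outcome entangling measurement can bring the efficiency of a measurement engine to unity while supplying the same energy per spin as local measurements [11]. Solfanelli et al. concluded that a projective measurement extracts from a stationary state at most half of its ergotropy, the energy available to a unitary. They left nonstationary states open [12]. These works do not determine the largest work that one collective measurement can deliver.

In this work, that maximum is determined for many copies of a finite-level unit. The factor one half turns out to be the case $K=2$ of a sharp factor $1-1/K$ for $K$ outcomes. Optimizing over all measurements leaves a logarithmic loss, which is evaluated for spins including its constant term. The proofs are given in the Appendix.

## 2. The collective measurement engine

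Each unit has $d$ levels and starts in the Gibbs state $\rho_{\rm th}$ of $H_1$ at inverse temperature $0<\beta<\infty$. The units do not interact. A subscript $N$ denotes the tensor power of a state or the sum of an observable over the units.

In the first stroke, the Hamiltonian changes to $H_2$ and each unit evolves to $\rho=U\rho_{\rm th}U^\dagger$. This costs the work $w_I=\mathrm{Tr}(H_2\rho)-\mathrm{Tr}(H_1\rho_{\rm th})$ per unit.

In the second stroke, one measurement acts on the whole system:

$$\Phi(\rho_N)=\sum_k M_k\rho_NM_k,\qquad M_k\ge0,\qquad\sum_kM_k^2=1. \tag{1}$$

Such measurements are called bare, or minimally disturbing [5]. They include every projective measurement and every POVM with the Lüders update. More general Kraus operators contain additional unitary driving or feedback and are excluded.

In the third stroke, the Hamiltonian returns to $H_1$ and each unit evolves under a unitary $V$. The fourth stroke is complete thermalization. The energies received from the measurement and from the bath are

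$$Q_M=\mathrm{Tr}\{(H_2)_N[\Phi(\rho_N)-\rho_N]\},\qquad Q_T=N\,\mathrm{Tr}(H_1\rho_{\rm th})-\mathrm{Tr}[(V^\dagger H_1V)_N\Phi(\rho_N)].$$

The work output is therefore

$$-W=Q_M+Q_T=\mathrm{Tr}[G_N\Phi(\rho_N)]-Nw_I,\qquad G=H_2-V^\dagger H_1V, \tag{2}$$

and the efficiency is $\eta=-W/Q_M$. The engine of [6] has $N=1$ and $d=2$.

## 3. The role of the thermal divergence in the maximum work

Let $S=-\mathrm{Tr}(\rho\ln\rho)$, and let $d_G$ be the multiplicity of the largest eigenvalue of $G$. Assume that $\ln d_G<S<\ln d$. This is automatic if that eigenvalue is simple and $H_1$ is not a multiple of the identity. There is then a unique $\gamma\in(0,\infty)$ for which

$$\zeta=e^{\gamma G}/\mathrm{Tr}\,e^{\gamma G}$$

has entropy $S$. Define

$$w_*=\mathrm{Tr}(G\zeta)-w_I,\qquad w_0=\mathrm{Tr}(G\rho)-w_I,\qquad D=D(\rho\|\zeta)=\gamma(w_*-w_0),$$

where $D(\rho\|\zeta)=\mathrm{Tr}[\rho(\ln\rho-\ln\zeta)]$. The quantity $w_0$ is the output without any measurement, and $w_0\le0$ because the Gibbs state is passive.

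Writing out $\ln\zeta_N$ gives

$$-W=Nw_*-L,\qquad \gamma L=D\big(\Phi(\rho_N)\|\zeta_N\big)+\Delta S_M\ge0. \tag{3}$$

The entropy change $\Delta S_M$ in the measurement is nonnegative because $\Phi$ is unital. Equation (3) is the familiar equal-entropy bound [13], which collective unitaries approach [14]. The problem is to find how small the loss $L$ can be for a measurement. We assume $D>0$, since otherwise $w_*=w_0\le0$ and there is no engine.

Let $L_N$ be the infimum of $L$ over all measurements (1). Let $L_{N,K}$ be the infimum over projective measurements with at most $K$ outcomes. In all limits, the single-unit data are fixed.

**Theorem 1.** For all $N$ and $K$,

$$\gamma L_{N,K}\ge ND/K. \tag{4}$$

There is a constant $C$ such that, for $2\le K\le N$,

$$\gamma L_{N,K}\le ND/K+\ln K+C. \tag{5}$$

Moreover,

$$\gamma L_N\ge 1+\ln(ND)-o(1). \tag{6}$$

Consequently, the maximum work over all bare measurements is

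$$(-W)_{\max}=Nw_*-\gamma^{-1}\ln N+O(1), \tag{7}$$

and a projective measurement with $N$ outcomes attains it to this accuracy.

For two levels, the bounded term can also be found. Let $e^\lambda>1$ be the ratio of the two eigenvalues of $\rho$. Let $f$ be the piecewise linear function that interpolates $e^{-z/2}$ at the points $z\in\lambda\mathbb Z$, and set

$$\Lambda(y)=\min_{z\in\mathbb R}\,[\,z+y f(z)^2\,]. \tag{8}$$

**Theorem 2.** For $d=2$,

$$(-W)_{\max}=Nw_*-\gamma^{-1}\Lambda(ND)+o(1). \tag{9}$$

A projective measurement with $O(N)$ outcomes attains this value up to $o(1)$.

Since $f(z+\lambda)=e^{-\lambda/2}f(z)$, the difference $\Lambda(y)-\ln y$ is periodic in $\ln y$ with period $\lambda$. It lies between $1$ and $1+\lambda$, and it equals $1$ exactly when $\ln y\in\lambda\mathbb Z$. The discreteness of the spin spectrum thus leaves an oscillating term in the work.

The mechanism is as follows. Group an eigenvector of $\rho_N$ with $K-1$ orthogonal states on which $G_N$ is large, and measure in the Fourier basis of the group. The eigenvector becomes the uniform mixture of the group. The weight $1/K$ left behind costs $ND/K$, and the mixing costs the entropy $\ln K$. The sum is smallest near $K=ND$. The Appendix shows that this can be done for all typical eigenvectors at once, and that no other measurement avoids the tradeoff.

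The proofs use no property of $G$ and the full-rank state $\rho$ beyond the assumptions above. Taking $-G$ as a Hamiltonian, they show that the fraction of the $N$-copy ergotropy extracted by one projective measurement tends to $1$, for stationary and nonstationary states alike. At fixed $K$, it tends to $1-1/K$.

This contradicts the half-ergotropy bound of [12], whose failure can be checked directly. Take $H=\mathrm{diag}(0,0,1)$, start in the top level, and measure in the Fourier basis. The state becomes maximally mixed, so $2/3$ of the ergotropy is extracted. The derivation in [12] expands a doubly stochastic matrix in permutations and discards the cross terms between non-identity permutations as nonnegative. Those terms can be negative.

## 4. The performance of the spin engine

Let $H_1=\frac{\hbar\omega}2\sigma_z$ and $H_2=\frac{\hbar\omega}2\mathbf h\cdot\boldsymbol\sigma$ with $|\mathbf h|=1$, so that the resonance frequency is unchanged. Define unit vectors $\mathbf a$ and $\mathbf b$ and an energy $\varepsilon$ by

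$$U\sigma_zU^\dagger=\mathbf a\cdot\boldsymbol\sigma,\qquad V^\dagger\sigma_zV=\mathbf b\cdot\boldsymbol\sigma,\qquad\varepsilon=\tfrac{\hbar\omega}2\tanh\tfrac{\beta\hbar\omega}2.$$

Write the mean Bloch vector after the measurement as $-\tanh(\beta\hbar\omega/2)\,\mathbf v$. Since the entropy cannot decrease, $|\mathbf v|\le1$. The two heats are

$$Q_M=N\varepsilon(\mathbf a-\mathbf v)\cdot\mathbf h,\qquad Q_T=-N\varepsilon(1-\mathbf v\cdot\mathbf b). \tag{10}$$

Suppose that $\mathbf b\ne\mathbf h$ and that $\mathbf n=(\mathbf b-\mathbf h)/|\mathbf b-\mathbf h|$ differs from $\mathbf a$. Both conditions are necessary for a positive output. Then $\lambda=\beta\hbar\omega$ and $\gamma=\beta/|\mathbf b-\mathbf h|$, and Theorem 2 gives

$$\boxed{(-W)_{\max}=N\varepsilon\big(\mathbf a\cdot\mathbf h-1+|\mathbf b-\mathbf h|\big)-\frac{|\mathbf b-\mathbf h|}{\beta}\,\Lambda\big(N\beta\varepsilon(1-\mathbf a\cdot\mathbf n)\big)+o(1).} \tag{11}$$

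**Comparison with product measurements.** For one spin, Eq. (A1) below gives $|\mathbf v|^2\le\mathbf a\cdot\mathbf v$, that is, $|\mathbf v-\mathbf a/2|\le1/2$. The best output is therefore

$$w_1=(w_*+w_0)/2\le w_*/2. \tag{12}$$

It is attained by measuring along an axis bisecting $\mathbf a$ and $\mathbf n$, which is the known two-level optimum [9, 10, 12].

The same bound per spin holds for a measurement in any orthonormal basis of product states $\bigotimes_j|\chi_{kj}\rangle$. Indeed, the reduced state of spin $j$ then undergoes a bare measurement with

$$M_k^2=|\chi_{kj}\rangle\langle\chi_{kj}|\prod_{j'\ne j}\langle\chi_{kj'}|\rho|\chi_{kj'}\rangle .$$

By Eq. (4), the bound also holds for every two-outcome projective measurement. In contrast, the collective optimum tends to $w_*\ge2w_1$ per spin.

**The rotating-field protocol.** In [6], the field turns from $\hat{\mathbf z}$ to $\mathbf h=\hat{\mathbf x}$ at the rate $\nu=\pi/(2\tau)$ and then retraces its path. Passing to the rotating frame gives

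$$U=e^{-i\pi\sigma_y/4}e^{-i\tau(\omega\sigma_z-\nu\sigma_y)/2}.$$

Since the Hamiltonian is real and symmetric, $V=U^T$, and so $\mathbf b=(a_x,-a_y,a_z)$. With $\Omega=\sqrt{\omega^2+\nu^2}$,

$$c\equiv a_x=1-\frac{\nu^2}{\Omega^2}(1-\cos\Omega\tau),\qquad a_y=-\frac\omega\nu(1-c),\qquad a_z=\frac\nu\Omega\sin\Omega\tau .$$

It follows that

$$w_*=\varepsilon\big[\sqrt{2(1-c)}-(1-c)\big],\qquad w_1=\tfrac12w_*-\varepsilon a_y^2. \tag{13}$$

As $\tau$ goes from $0$ to $\infty$, $c$ goes from $0$ to $1$. The largest collective output, $w_*=\varepsilon/2$, occurs at a finite driving time with $c=1/2$. A single spin stays below $\varepsilon/4$ for every $\tau$. (Taken literally, the parameters quoted in [6] give $\omega\tau\approx6\times10^{-3}$. The best single-spin axis then lies almost in the $xz$ plane, unlike the angles reported there.)

For $c<1$, the work–efficiency boundary also follows. By Eq. (10), fixing $\eta\in(0,1)$ confines the projection of $\mathbf v$ on the $(\mathbf b,\mathbf h)$ plane to a chord of the unit disk. The chord starts at $\mathbf b$, where the work vanishes, and is perpendicular to $\mathbf b-(1-\eta)\mathbf h$. Evaluating the work at its other end gives, for every $N$,

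$$\frac{-W}{N\varepsilon}\le\frac{2\eta(1-\eta)(1-c^2)}{1-2c(1-\eta)+(1-\eta)^2}. \tag{14}$$

Theorem 1 with $G=-\mathbf m\cdot\boldsymbol\sigma$ shows that $\mathbf v$ can approach any unit vector $\mathbf m$. Every point of this boundary is therefore approached as $N\to\infty$.

**The best strokes.** If $U$ and $V$ are also free, Eq. (12) gives

$$w_1/\varepsilon=\tfrac12\big[\mathbf a\cdot(\mathbf b+\mathbf h)+|\mathbf b-\mathbf h|\big]-1\le\sqrt2-1,$$

with equality for $\mathbf b\perp\mathbf h$ and $\mathbf a$ along $\mathbf b+\mathbf h$. The collective value $w_*$ is largest for $\mathbf a=\mathbf h=-\mathbf b$, which corresponds to a transitionless reversal of the field followed by a sudden return. Here $-Q_T=L/2$, and

$$(-W)_{\max}=2N\varepsilon-\frac2\beta\Lambda(2N\beta\varepsilon)+o(1),\qquad 1-\eta=\frac{\ln N+O(1)}{2N\beta\varepsilon}. \tag{15}$$

The limiting work per spin is $2(\sqrt2+1)\approx4.83$ times the best single-spin value, and the efficiency at maximum work tends to unity.

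The advantage does not require large $N$. Take these strokes at zero temperature. Measure in a basis containing the Fourier transform of $N+2$ states: the ground state, the fully excited state, and the $N$ states with one unexcited spin. The result is their uniform mixture, so

$$Q_M=\frac{N^2}{N+2}\hbar\omega,\qquad -W=\frac{N(N-2)}{N+2}\hbar\omega,\qquad\eta=1-\frac2N .$$

Four spins give $2\varepsilon/3$ each, which already exceeds $(\sqrt2-1)\varepsilon$.

## 5. Conclusions

One collective projective measurement can fuel an engine up to the second-law limit per unit. The unavoidable total loss is $\gamma^{-1}\ln N+O(1)$, and for spins it is $\gamma^{-1}\Lambda(ND)+o(1)$. Since $O(N)$ outcomes suffice, reversible erasure of the record adds only $O(\ln N)$ to the cost. As in [6], other costs of the apparatus have not been counted. The bounded term for $d>2$ and a simple experimental realization of the optimal measurement remain open.

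## APPENDIX: THE BOUNDS AND THE OPTIMAL MEASUREMENT

Choose product eigenbases $\rho_N=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ and $\zeta_N=\sum_ls_l|\phi_l\rangle\langle\phi_l|$, each ordered by decreasing eigenvalue. Put

$$t_i=-\ln p_i-NS,\qquad u_l=-\ln s_l-NS,\qquad A=-\ln\zeta_N-NS .$$

Then $A=\gamma[N\,\mathrm{Tr}(G\zeta)-G_N]$, so that

$$\gamma L=\mathrm{Tr}[A\,\Phi(\rho_N)],\qquad \mathrm{Tr}(A\rho_N)=ND,\qquad\|A\|=O(N).$$

In addition, $\sum_ip_it_i=0$ and $\sum_ip_it_i^2=O(N)$.

We use Hoeffding's inequality [15]: a sum of $N$ independent, uniformly bounded variables deviates from its mean by more than $x$ with probability at most $2e^{-\kappa x^2/N}$. Here and below, $\kappa$ denotes a positive constant. A quantity is called *negligible* if it is $O(e^{-\kappa N^{1/3}})$ for some $\kappa$.

### Step I: A measurement leaves some weight behind

**Lemma 1.** For every bare measurement, all states $\varrho$ and $\varsigma$, and every projector $\Pi$ with complement $\Pi^\perp$,

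$$\big(\mathrm{Tr}[\sqrt\varsigma\,\Phi(\sqrt\varrho)]\big)^2\le\mathrm{Tr}[\Pi\,\Phi(\varrho)]+2\sqrt{\mathrm{Tr}(\Pi^\perp\varrho)} .$$

*Proof.* The map $\Phi$ is self-adjoint for the Hilbert–Schmidt inner product. For any operator $O$,

$$\langle O,\Phi O\rangle=\sum_k\|M_k^{1/2}OM_k^{1/2}\|_2^2=\sum_k\langle M_kO,OM_k\rangle .$$

The first sum is nonnegative, and the second is at most $\|O\|_2^2$ by the Cauchy–Schwarz inequality. The spectrum of $\Phi$ thus lies in $[0,1]$, and

$$\|\Phi O\|_2^2\le\langle O,\Phi O\rangle. \tag{A1}$$

Since $\|\sqrt\varsigma\|_2=1$, the left side of the lemma is at most $\|\Phi(\sqrt\varrho)\|_2^2\le\sum_k\mathrm{Tr}\,Y_k^2$, where $Y_k=M_k\sqrt\varrho$. For each $Y=Y_k$,

$$\mathrm{Tr}\,Y^2=\mathrm{Tr}(\Pi Y\Pi Y)+\mathrm{Tr}(\Pi Y\Pi^\perp Y)+\mathrm{Tr}(Y^2\Pi^\perp)\le\|\Pi Y\|_2^2+2\|Y\|_2\|Y\Pi^\perp\|_2 .$$

The sums over $k$ of $\|\Pi Y_k\|_2^2$, $\|Y_k\|_2^2$, and $\|Y_k\Pi^\perp\|_2^2$ are $\mathrm{Tr}[\Pi\Phi(\varrho)]$, $1$, and $\mathrm{Tr}(\Pi^\perp\varrho)$, respectively. Another application of the Cauchy–Schwarz inequality finishes the proof. ∎

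### Step II: Lower bounds on the loss

A projective measurement with projectors $\pi_0,\dots,\pi_{K-1}$ satisfies

$$\Phi(\cdot)=\frac1K\sum_{j=0}^{K-1}Z^j(\cdot)Z^{-j},\qquad Z=\sum_ke^{2\pi \mathrm ik/K}\pi_k .$$

The term $j=0$ contributes $ND/K$ to $\gamma L$. Each other term contributes $K^{-1}D(Z^j\rho_NZ^{-j}\|\zeta_N)\ge0$. This proves Eq. (4).

For a general bare measurement, introduce the probability distribution and random variable

$$P(i,l)=p_i\langle\phi_l|\Phi(|\psi_i\rangle\langle\psi_i|)|\phi_l\rangle,\qquad X=\ln(p_i/s_l)=u_l-t_i .$$

Direct summation, using $\Phi(1)=1$, gives

$$\mathbb EX=\gamma L,\qquad\mathbb Ee^{-X}=1,\qquad\mathbb Ee^{-X/2}=\mathrm{Tr}[\sqrt{\zeta_N}\,\Phi(\sqrt{\rho_N})]. \tag{A2}$$

The bounds to be proved are $\ln N+O(1)$, so we may assume $\gamma L\le2\ln N$. All error terms below are uniform in $\Phi$.

Let $R$ be the event $u_l\ge ND-N^{2/3}$, and let $\Pi$ be the corresponding spectral projector of $A$. Write $r=P(R)=\mathrm{Tr}[\Pi\Phi(\rho_N)]$. By Hoeffding's inequality, both $\mathrm{Tr}(\Pi^\perp\rho_N)$ and $P(t_i>N^{2/3})$ are negligible. Since $|t_i|=O(N)$,

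$$\mathbb E[X1_R]\ge r(ND-2N^{2/3})-o(1). \tag{A3}$$

The inequality $X\ge1-e^{-X}$ and Eq. (A2) give $\mathbb E[X1_{R^c}]\ge-1$. Combining these bounds with $\mathbb EX\le2\ln N$ yields

$$r=O(N^{-1}\ln N),\qquad z\equiv\mathbb E[X\,|\,R^c]=O(\ln N).$$

Let $F$ be any positive convex function that agrees with $e^{-x/2}$ at the possible values of $X$. Jensen's inequality gives $\mathbb Ee^{-X/2}\ge(1-r)F(z)$. By Lemma 1, $(1-r)^2F(z)^2\le r$ up to a negligible term. Since $Nr^2\to0$, this implies $Nr\ge NF(z)^2-o(1)$. Also $rz\to0$ and $rN^{2/3}\to0$. Equation (A3) now gives

$$\gamma L=(1-r)z+\mathbb E[X1_R]\ge z+ND\,F(z)^2-o(1). \tag{A4}$$

Taking $F(z)=e^{-z/2}$ and minimizing over $z$ proves Eq. (6).

For $d=2$, equal entropies force $\rho$ and $\zeta$ to have equal spectra, so $X\in\lambda\mathbb Z$. We may then take $F=f$, which proves $\gamma L_N\ge\Lambda(ND)-o(1)$.

### Step III: Construction of the measurement

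Let $I$ index those $\psi_i$ whose occupation numbers all lie within $N^{2/3}$ of their means. The weight outside $I$ is negligible. Define $D_i=\langle\psi_i|A|\psi_i\rangle-t_i$, so that $\sum_ip_iD_i=ND$. For $i\in I$,

$$t_i=O(N^{2/3}),\qquad D_i=ND+O(N^{2/3}).$$

**Lemma 2.** Assign to each $i\in I$ a set $J_i$ of $K_i-1$ indices $l$, with the sets pairwise disjoint. Suppose that $\ln(p_i/s_l)\le z_i$ for $l\in J_i$, where $0\le z_i\le C_1N^{1/3}$ for a fixed $C_1$. For large $N$, there is a projective measurement with $\max_iK_i$ outcomes such that

$$\gamma L\le\sum_{i\in I}p_i\Big(z_i+\frac{D_i}{K_i}\Big)+o(1), \tag{A5}$$

uniformly over such assignments.

*Proof.* Let $P_\psi$ and $P_\phi$ project onto the spans of the selected $\psi_i$ and $\phi_l$. The selected $\phi_l$ have $u_l\le O(N^{2/3})$, whereas $A$ has mean $ND>0$ in $\rho_N$. The selected $\psi_i$ have $t_i=O(N^{2/3})$, whereas $-\ln\rho_N-NS$ has mean $N\,D(\zeta\|\rho)>0$ in $\zeta_N$. Hoeffding's inequality therefore gives

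$$\mathrm{Tr}(\rho_NP_\phi)\le e^{-\kappa N},\qquad\mathrm{Tr}(\zeta_NP_\psi)\le e^{-\kappa N}. \tag{A6}$$

The two families need not be orthogonal to each other, so we apply Löwdin's orthogonalization [16]. Every selected vector has an eigenvalue of at least $e^{-NS-O(N^{2/3})}$. Since $S<\ln d$, there are fewer than $d^N$ of them for large $N$. The matrix $B$ with these vectors as columns thus has a polar decomposition $B=\tilde B|B|$, where $\tilde B$ has orthonormal columns $\tilde\psi_i,\tilde\phi_l$.

For $x\ge0$ one has $|x-1|\le|x^2-1|$. Hence $\|(B-\tilde B)e\|\le\|(B^\dagger B-1)e\|$ for every vector $e$. In particular,

$$\|\tilde\psi_i-\psi_i\|\le\|P_\phi\psi_i\|,\qquad\|\tilde\phi_l-\phi_l\|\le\|P_\psi\phi_l\|. \tag{A7}$$

For each $i$, label $\tilde\psi_i$ and the $\tilde\phi_l$ with $l\in J_i$ as $e_{i,0},\dots,e_{i,K_i-1}$. Define

$$|\chi_{ik}\rangle=\frac1{\sqrt{K_i}}\sum_{j=0}^{K_i-1}e^{2\pi\mathrm ijk/K_i}|e_{ij}\rangle,\qquad\pi_k=\sum_{i:\,K_i>k}|\chi_{ik}\rangle\langle\chi_{ik}|,$$

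and add the projector onto the unused subspace to $\pi_0$. This measurement maps $|\tilde\psi_i\rangle\langle\tilde\psi_i|$ exactly to $K_i^{-1}\sum_j|e_{ij}\rangle\langle e_{ij}|$.

Compare its output with

$$\rho'=\sum_{i\in I}\frac{p_i}{K_i}\Big(|\psi_i\rangle\langle\psi_i|+\sum_{l\in J_i}|\phi_l\rangle\langle\phi_l|\Big).$$

The trace norm of the difference of two pure states is at most twice the distance between their vectors. Equation (A7), the Cauchy–Schwarz inequality, and $p_i\le e^{C_1N^{1/3}}s_l$ for $l\in J_i$ therefore give

$$\|\Phi(\rho_N)-\rho'\|_1\le\sum_{i\notin I}p_i+4\sqrt{\mathrm{Tr}(\rho_NP_\phi)}+2\sqrt{e^{C_1N^{1/3}}\,\mathrm{Tr}(\zeta_NP_\psi)} .$$

This is negligible by Eq. (A6), so $\gamma L=\mathrm{Tr}(A\rho')+o(1)$. Finally, $\langle\psi_i|A|\psi_i\rangle=t_i+D_i$, and $u_l\le t_i+z_i$ for $l\in J_i$. Thus

$$\mathrm{Tr}(A\rho')\le\sum_{i\in I}p_i(t_i+z_i+D_i/K_i).$$

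The sum $\sum_{i\in I}p_it_i$ is negligible, which proves Eq. (A5). ∎

### Step IV: Completion of Theorem 1

Let $q$ be the spectrum of either $\rho$ or $\zeta$. It is nonuniform, has full support, and has entropy $S$. Let $n_q(t)$ count the strings of length $N$ whose probability is at least $e^{-NS-t}$. For small $\kappa$, large $N$, and $|t|\le\kappa N$,

$$\big|\ln n_q(t)-NS-t+\tfrac12\ln N\big|\le C_0(1+t^2/N). \tag{A8}$$

This follows by the standard tilting method [17]. Choose $q_\alpha\propto q^\alpha$ so that $-\ln q$ has mean $S+t/N$ under $q_\alpha$. Since $-\ln q$ has positive variance, $\alpha=1+O(|t|/N)$. Let $Y$ be the sum of $-\ln q$ over a string, minus $NS+t$. Then

$$n_q(t)=e^{NS+t-N D(q_\alpha\|q)}\;\mathbb E_{q_\alpha}\big[e^{\alpha Y}1_{Y\le0}\big],\qquad N D(q_\alpha\|q)=O(t^2/N).$$

By the Berry–Esseen theorem [18], the distribution function of $Y$ is within $O(N^{-1/2})$ of that of a centered Gaussian with the same variance, uniformly for $\alpha$ near $1$. Every unit interval thus has probability $O(N^{-1/2})$. A sufficiently long fixed interval ending at $0$ has probability at least $N^{-1/2}$. The expectation is therefore of exact order $N^{-1/2}$, which proves Eq. (A8).

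For $2\le K\le N$, take $K_i=K$ and

$$J_i=\{(K-1)(i-1)+1,\dots,(K-1)i\},\qquad z_i=\ln K+4C_0(1+t_i^2/N).$$

For $i\in I$ we have $z_i=O(N^{1/3})$, so $z_i^2\le N$ for large $N$. Equation (A8) then gives

$$\ln n_\zeta(t_i+z_i)-\ln n_\rho(t_i)\ge z_i-C_0(4+3t_i^2/N)\ge\ln K .$$

Since $i\le n_\rho(t_i)$, every $l\in J_i$ satisfies $l\le n_\zeta(t_i+z_i)$. These indices therefore exist and obey $\ln(p_i/s_l)\le z_i$.

Lemma 2 and $\sum_ip_it_i^2=O(N)$ now give Eq. (5), with the finitely many small values of $N$ absorbed into $C$. Setting $K=N$ and using Eq. (6) gives Eq. (7). ∎

### Step V: Completion of Theorem 2

Let $z_*$ minimize Eq. (8) at $y=ND$. Since $f(z)\ge e^{-z/2}$ and $\Lambda(ND)=\ln N+O(1)$, we have $z_*=\ln N+O(1)$. Write $z_*=\lambda(m+\theta)$ with $m$ an integer and $0\le\theta<1$. Then

$$f_*\equiv f(z_*)=(1-\theta)e^{-\lambda m/2}+\theta e^{-\lambda(m+1)/2}.$$

In either eigenbasis, shell $n$ consists of the $b_n=\binom Nn$ vectors with $n$ factors in the less populated level. Their common eigenvalue is $e^{-\lambda n}(1+e^{-\lambda})^{-N}$. The set $I$ is a union of complete shells. For $n=N/(1+e^\lambda)+O(N^{2/3})$ and $j=O(\ln N)$, the ratio $b_{n+1}/b_n=(N-n)/(n+1)$ gives

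$$b_{n-j}=b_ne^{-\lambda j}\big[1+O(N^{-1/3}\ln N)\big]. \tag{A9}$$

In each shell $n$ of $I$, put $\lfloor\theta b_n\rfloor$ vectors in class $j=m+1$ and the rest in class $j=m$. A vector of class $j$ receives $K^{(j)}-1$ partners from shell $n+j$ of $\zeta_N$, where

$$K^{(j)}=\big\lfloor(1-N^{-1/4})\,e^{\lambda j/2}/f_*\big\rfloor .$$

Both group sizes are of exact order $N$. By Eq. (A9), the number of partners requested from a target shell $n$ is at most

$$[(1-\theta)b_{n-m}+1]K^{(m)}+\theta b_{n-m-1}K^{(m+1)}\le b_n(1-N^{-1/4})\big[1+O(N^{-1/3}\ln N)\big]+O(N).$$

Since $b_n$ is exponentially large, this is less than $b_n$ for large $N$. The partners can therefore be chosen disjointly, and Lemma 2 applies with $z_i=\lambda j$.

The two classes have weights $1-\theta$ and $\theta$, up to negligible terms. Using $D_i=ND+O(N^{2/3})$ and $Nf_*^2=O(1)$, Eq. (A5) becomes

$$\gamma L\le\lambda(m+\theta)+ND\Big(\frac{1-\theta}{K^{(m)}}+\frac\theta{K^{(m+1)}}\Big)+o(1)=z_*+ND\,f_*^2+o(1)=\Lambda(ND)+o(1).$$

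This matches the lower bound of Step II. ∎
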